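\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Counting rigid triples of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tuple of partitions of $n$ is called rigid if it lists the eigenvalue multiplicities of an irreducible rigid Fuchsian system of rank $n$. Katz's algorithm decides whether a given tuple is rigid, but it does not say how many rigid tuples there are. We determine the growth of this number for systems with three singular points, and more generally with any fixed number of singular points.

We give an explicit function $S(n)$ such that the logarithm of the count is $S(n)+O(\log^4 n)$ in every rank $n$. The function $S(n)$ is asymptotic to $2^{\sqrt{\log_2 n}}$ times a nonconstant periodic function of $\sqrt{\log_2 n}$, and it does not depend on the number of singular points. It follows that the generating function for rigid triples has the unit circle as a natural boundary.
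\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{Katz} Katz showed how to construct the linear differential equations on the Riemann sphere that are determined by their local data. We use the additive form of this notion. Let $A_1,\ldots,A_p$ be diagonalizable complex $n\times n$ matrices with sum zero and with no common invariant subspace other than $0$ and $\mathbb C^n$. They are the residues of an irreducible Fuchsian system. The system is \emph{rigid} if every other tuple with sum zero, taken from the same conjugacy classes, is simultaneously conjugate to $(A_1,\ldots,A_p)$. The eigenvalue multiplicities of each $A_i$ form a partition of $n$. A $p$-tuple of partitions that arises in this way from a rigid system is called a \emph{rigid tuple} of \emph{rank} $n$. The same tuples describe rigid local systems on the sphere with $p$ punctures.

For example, the hypergeometric equation of order $n$ gives the rigid triple $\big((1^n),(1^n),(n-1,1)\big)$. In rank $4$ there are exactly three rigid triples, which we abbreviate as
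$$(1111,\,1111,\,31),\qquad (1111,\,211,\,22),\qquad (211,\,211,\,211).$$

Let $R_p(n)$ be the number of rigid $p$-tuples of rank $n$, up to the order of the $p$ partitions. We allow the trivial partition $(n)$, so $R_p(n)$ counts the types with at most $p$ singular points and $R_3(n)\leq R_p(n)$ for $p\geq3$. Our aim is to find the growth rate of the sequence
\begin{equation}\label{eq:seq}
R_p(1),\ R_p(2),\ R_p(3),\ \ldots,
\end{equation}
the classical case being $p=3$. Earlier work on the enumeration of rigid tuples is described in Section~\ref{sec:background}.

Throughout, $\log$ is the natural logarithm, $\{x\}$ is the fractional part of $x$, and
$$\lambda=\lambda(n)=\sqrt{\log_2 n}.$$
All constants implied by $O$, $\ll$ and $\asymp$ are absolute. Our main term is
\begin{equation}\label{eq:S}
S(n)=2\max_{\substack{\ell\geq1\\ |\ell-\lambda|\leq2}}\ \min_{\beta>0}\left(\ell\beta n^{1/\ell}-\sum_{j=1}^{\ell}\binom{\ell}{j}\log\left(1-e^{-\beta j}\right)\right),
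\end{equation}
where $\ell$ runs over integers. In Section~\ref{sec:main term} we show that $S(n)$ has order $2^\lambda$ and find its leading term. In Section~\ref{sec:growth} we prove our main result, Theorem~\ref{thm:main}, which states that for all $3\leq p\leq n$,
$$\log R_p(n)=S(n)+O\left(p\log^2 n+\log^4 n\right).$$
For fixed $p$ the error is a power of the logarithm of the main term. As a consequence (Corollary~\ref{cor:leading}) we obtain, uniformly for $3\leq p\leq 2^\lambda/\lambda^5$,
\begin{equation}\label{eq:leading}
\log R_p(n)=\Phi(\{\lambda\})\,2^{\lambda}\left(1+O\left(\frac1\lambda\right)\right),
\end{equation}
where
$$\Phi(t)=2^{1+t}\log\left(1+2^{1-2t}\right)+2^{2-t}\log\left(1+2^{2t-1}\right).$$
In particular $\log\log R_3(n)=\sqrt{\log 2\,\log n}+O(1)$. The ratio $2^{-\lambda}\log R_3(n)$ has no limit: it oscillates between $\Phi(0)=2\log(27/4)=3.819\ldots$ and $\Phi(1/2)=4\sqrt2\log2=3.921\ldots$. Finally, Corollary~\ref{cor:boundary} shows that the generating function of \eqref{eq:seq} has a natural boundary.

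\section{Background}\label{sec:background}

We first recall the combinatorial description of rigid tuples. We call the $p$ partitions of a tuple its \emph{legs}. Each leg is viewed as an infinite set of \emph{positions} holding nonnegative integers, its \emph{parts}, whose sum is $n$. A \emph{move} chooses one position in each leg, holding parts $a_1,\ldots,a_p$ say, and adds
\begin{equation}\label{eq:move}
\Delta=(p-2)n-(a_1+\cdots+a_p)
\end{equation}
to each of these parts. The rank becomes $n+\Delta$. A second move at the same positions undoes the first.

The next theorem goes back to Katz \cite{Katz}. In the additive setting it follows from work of Dettweiler and Reiter \cite{DR} and Crawley-Boevey \cite{CB}; see \cite[Sections 5 and 7]{Oshima} for an account in the language of partitions.

\begin{theorem}\label{thm:katz}
The tuple of rank $1$ is rigid. If a move takes a rigid tuple to a tuple of partitions of a positive integer, then the new tuple is rigid. If a rigid tuple has rank at least $2$, then the move at a largest part of each leg takes it to a rigid tuple of smaller rank.
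\end{theorem}

For instance,
$$(2211,2211,33)\to(2111,2111,32)\to(111,111,21)\to(11,11,11)\to(1,1,1).$$
Moves preserve $\sum a^2-(p-2)n^2$, where the sum is over all parts of all legs. So every rigid tuple satisfies
\begin{equation}\label{eq:index}
\sum a^2=(p-2)n^2+2.
\end{equation}
We need no other facts about rigidity.

The enumeration of rigid tuples began with Simpson \cite{Simpson}, who classified those having $(1^n)$ as a leg. They form the hypergeometric family, an even family, an odd family, and one extra case. Katz left the general enumeration aside, and Crawley-Boevey \cite[Section 4]{CB} reduced it to the enumeration of the positive real roots of a star-shaped Kac--Moody root system. Oshima \cite[Section 6]{Oshima} computed $R_3(n)$ for $n\leq40$; some of these values appear in Table~\ref{tab:small}. We know of no earlier determination of the order of growth of $\log R_p(n)$, or of $\log\log R_p(n)$, for any fixed $p\geq3$.

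The closest asymptotic result concerns a different object. Calabri, Cantat, Massarenti, Maucourant and Mella \cite{CCMMM} studied the number $N_{\leq d}$ of homaloidal types of plane Cremona maps of degree at most $d$. These types are also generated by reflections. They proved that
$$\sqrt{\log2}-o(1)\leq\frac{\log\log N_{\leq d}}{\sqrt{\log d}}\leq2\sqrt{\log2}+o(1).$$
The idea that growth on this scale is governed by the repeated doubling of the number of distinct parts is theirs, as is the word lineage used below. The runs of Subsection~\ref{ssec:upper} are analogues of de Jonqui\`eres maps, which Blanc and Furter \cite{BF} use to factor homaloidal types.

Our lower bound also uses three known devices. The first is the model of independent geometric multiplicities, as in Fristedt \cite{Fristedt}. The second is the extraction of a binomial component from a sum of independent variables, as in McDonald \cite{McDonald}. The third is division with remainder as a way to reach a prescribed weight by altering a few multiplicities, which Bloom and McNew \cite{BM} use to count pattern-avoiding partitions.

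\section{Asymptotics of the main term}\label{sec:main term}

In this section $n\geq2$ is a real number. For $b,x>0$ put
$$\psi(b)=-\log(1-e^{-b}),\qquad \xi(b)=-\psi'(b)=\frac1{e^b-1},\qquad g(x)=(1+x)\log(1+x)-x\log x.$$
Then $g(x)=\min_{b>0}\big(bx+\psi(b)\big)$, with the minimum at $b=\log(1+1/x)$, and $\Phi(t)=2^{1+t}g(2^{1-2t})$.

\begin{definition}
For $k\in(0,\infty)^\ell$ let
$$W(k)=\min_{\beta\in(0,\infty)^\ell}\left(\sum_{j=1}^\ell\beta_jk_j+\sum_{\emptyset\neq v\subseteq\{1,\ldots,\ell\}}\psi(\beta_v)\right),\qquad\text{where }\beta_v=\sum_{j\in v}\beta_j.$$
We write $W_\ell(\kappa)$ for $W(\kappa,\ldots,\kappa)$.
\end{definition}

The function being minimized has positive definite Hessian and tends to infinity at the boundary of its domain and at infinity. So the minimizer is unique, $W$ is smooth, and at the minimizer
\begin{equation}\label{eq:stationary}
k_j=\sum_{v\ni j}\xi(\beta_v),\qquad \frac{\partial W}{\partial k_j}=\beta_j.
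\end{equation}
If the $k_j$ are all equal, then by uniqueness the $\beta_j$ have a common value $\beta$. Hence $S(n)$ is the maximum of $2W_\ell(n^{1/\ell})$ over $|\ell-\lambda|\leq2$.

\begin{theorem}\label{thm:S}
The following hold for large $n$.
\begin{enumerate}[label=\roman*)]
\item $S(n)=\Phi(\{\lambda\})2^\lambda(1+O(1/\lambda))$.
\item Any $\ell$ that maximizes $W_\ell(n^{1/\ell})$ over $1\leq\ell\leq1.1\lambda$ satisfies $-\frac12<\ell-\lambda<\frac32$.
\item If $|\ell-\lambda|\leq2$, then $n^{1/\ell}\asymp2^\lambda$ and the minimizer for $W_\ell(n^{1/\ell})$ satisfies $\beta\asymp1/\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\kappa=n^{1/\ell}$, $t=\ell-\lambda$,
$$x=\kappa/2^{\ell-1}=2^{1-2t+t^2/\ell},\qquad b=\log(1+1/x).$$
Then $W_\ell(\kappa)$ is the minimum over $\beta>0$ of $\sum_{v\neq\emptyset}\big(\beta|v|x+\psi(\beta|v|)\big)$, so $W_\ell(\kappa)\geq(2^\ell-1)g(x)$.

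For an upper bound take $\beta=4b/\ell$. If $|v|\geq\ell/4$ then $\psi(\beta|v|)\leq\psi(b)$. At most $2^{0.82\ell}$ sets $v$ are smaller than this, and for them $\psi(\beta|v|)\leq\psi(b/\ell)\leq\psi(b)+\log\ell$. So for $\ell\leq1.1\lambda$,
$$W_\ell(\kappa)\leq2^{\ell+1}g(x)+2^{0.82\ell}\log\ell=2^\lambda\big(2^{1+t}g(x)+o(1)\big).$$
If $t\geq0$ then $x\leq2^{1-1.9t}$, and if $t<0$ then $g(x)\ll1+t^2$. Thus $2^tg(x)\to0$ uniformly as $|t|\to\infty$, and only bounded $t$ can give the maximum.

For bounded $t$ we have $b\asymp1$, and we take $\beta=2b/\ell$ instead. For a uniformly random $v$ the number $\beta|v|$ has mean $b$ and variance $b^2/\ell$. Expanding $\psi$ to second order about $b$ for the sets with $|v|\geq\ell/4$, and treating the other sets as before, gives $W_\ell(\kappa)\leq2^\ell g(x)(1+O(1/\ell))$. Hence
\begin{equation}\label{eq:bounded t}
2W_\ell(\kappa)=\Phi(t)2^\lambda\big(1+O(1/\lambda)\big).
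\end{equation}

Since $g(1/z)=g(z)/z$ we have $\Phi(t)=\Phi(1-t)$. Also $\Phi(t)=2\sqrt2\,g(z)/\sqrt z$ with $z=2^{1-2t}$. The derivative of $g(z)/\sqrt z$ has the sign of $z\log(1+1/z)-\log(1+z)$. This expression vanishes at $z=1$, and its derivative $\log(1+1/z)-2/(1+z)$ is negative for $z\geq1$. So $\Phi(t)$ is a strictly decreasing function of $|t-\frac12|$. With \eqref{eq:bounded t} this proves \emph{i)} and \emph{ii)}.

For \emph{iii)}, the formula for $x$ gives $\kappa\asymp2^\lambda$. At the minimizer we have $\ell\beta\kappa\leq W_\ell(\kappa)\ll2^\lambda$, and $\kappa\geq2^{\ell-1}\xi(\ell\beta)$ by \eqref{eq:stationary}. Together these give $\ell\beta\asymp1$.
\end{proof}

The upper bound for $R_p(n)$ will involve vectors $k$ of any length and with unequal entries. The next lemma shows that they do no better.

\begin{lemma}\label{lem:equal}
There is a constant $C_0$ such that $2W(k)\leq S(n)+C_0$ whenever $\ell\geq1$, $k\in[2,\infty)^\ell$ and $k_1\cdots k_\ell\leq n$.
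\end{lemma}

\begin{proof}
Choose $C_0\geq0$ to cover all $n$ below a large absolute bound, and use induction on $\lfloor\log_2n\rfloor$. As $\ell\leq\lambda^2$, we may take $\ell$ and $k$ to maximize $W(k)$. Then $k_1\cdots k_\ell=n$. Let $y=k_\ell$ be the smallest entry, so that $y^\ell\leq n$.

\medskip\noindent
\textbf{Case 1:} $y\geq2^\lambda\lambda^{-1/3}$
\medskip

Here $\ell\leq\lambda+\frac13\log_2\lambda+1$, so $2^\ell/\ell\ll2^\lambda\lambda^{-2/3}$. By \eqref{eq:stationary} and Lagrange multipliers, the products $\beta_jk_j$ are all equal. Their sum is $\sum_v\beta_v\xi(\beta_v)\leq2^\ell$. Hence $\beta_j\leq2^\ell/(\ell y)\ll\lambda^{-1/3}$ for all $j$.

Suppose that $\beta_i>\beta_j$, and put $s=\beta_i+\beta_j$, so that $e^s<2$. For $b\geq0$ and $0<z\leq s$ we have $z\xi(b+z)\leq1$, and therefore
$$\frac{d}{dz}\big(z\xi(b+z)\big)\geq-z\xi(b+z)\geq-\frac{e^z-1}{e^{b+z}-1}\geq-(e^s-1)\xi(b+s).$$
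Summing over the sets $v$, possibly empty, that contain neither $i$ nor $j$, we get from \eqref{eq:stationary} that
\begin{align*}
\beta_ik_i-\beta_jk_j&=\sum_v\Big(\beta_i\xi(\beta_v+\beta_i)-\beta_j\xi(\beta_v+\beta_j)+(\beta_i-\beta_j)\xi(\beta_v+s)\Big)\\
&\geq(\beta_i-\beta_j)(2-e^s)\sum_v\xi(\beta_v+s)>0.
\end{align*}
This is a contradiction. So the $\beta_j$ are equal, and so are the $k_j$. By Theorem~\ref{thm:S} \emph{ii)} we have $2W(k)\leq S(n)$.

\medskip\noindent
\textbf{Case 2:} $y<2^\lambda\lambda^{-1/3}$
\medskip

Here $\ell\geq2$. Let $k'=(k_1,\ldots,k_{\ell-1})$. Use the minimizer for $k'$, bound $\psi(\beta_v)$ by $\psi(\beta_\ell)$ when $\ell\in v$, and optimize $\beta_\ell$. This gives
\begin{equation}\label{eq:loss}
W(k)-W(k')\leq2^{\ell-1}g(y/2^{\ell-1})\leq y\big(1+\log(1+2^\ell/y)\big).
\end{equation}
Put $y'=\min(y,2^{\lambda/2})$ and $n'=n/y'$. By induction $2W(k')\leq S(n')+C_0$. Let $h$ be a length attaining $S(n')$. Since $\lambda-\frac12\leq\lambda(n')\leq\lambda$, Theorem~\ref{thm:S} \emph{ii)} gives $|h-\lambda(z)|\leq2$ for $n'\leq z\leq n$. On this interval the derivative of $W_h(z^{1/h})$ with respect to $\log z$ is $\beta z^{1/h}\asymp2^\lambda/\lambda$. Thus
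\begin{equation}\label{eq:gain}
S(n)-S(n')\gg2^\lambda\lambda^{-1}\log y'.
\end{equation}

If $y\leq2^\lambda\lambda^{-4}$, then \eqref{eq:loss} is $O(2^\lambda\lambda^{-2})$ while \eqref{eq:gain} is $\gg2^\lambda\lambda^{-1}$. Otherwise $\ell\leq\lambda+O(\log\lambda)$, so \eqref{eq:loss} is $O(2^\lambda\lambda^{-1/3}\log\lambda)$ while \eqref{eq:gain} is $\gg2^\lambda$. In both situations $2W(k)\leq S(n)+C_0$.
\end{proof}

\section{Asymptotics of $R_p(n)$}\label{sec:growth}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
For all integers $3\leq p\leq n$ we have
$$S(n)-O(\log^4n)\leq\log R_3(n)\leq\log R_p(n)\leq S(n)+O(p\log^2n).$$
\end{theorem}

In Subsection~\ref{ssec:upper} we show that all but $O(p\log n)$ of the positive parts of a rigid tuple are obtained from $0$ by reflections $a\mapsto m_j-a$, for a short and rapidly increasing list of integers $m_j$. What remains to be counted is how often each resulting part size occurs. In Subsection~\ref{ssec:construct} we build rigid triples with prescribed multiplicities, and in Subsection~\ref{ssec:exact} we show that enough of them have rank exactly $n$.

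\subsection{The upper bound}\label{ssec:upper}

Fix a rigid $p$-tuple of rank $n$. Reversing the reduction in Theorem~\ref{thm:katz} gives its \emph{lineage}. This is a sequence of rigid tuples, indexed by times $0,1,\ldots,T$, with ranks $1=n_0<n_1<\cdots<n_T=n$. Move $t$ leads from time $t-1$ to time $t$, and the positions it uses hold largest parts of their legs at time $t$. The part at a given position never decreases.

Consider a time $t\geq1$. Let $N=n_t$ and $\Delta=n_t-n_{t-1}$, and let $M_i$ be the largest part of leg $i$. Then $\Delta=\sum_iM_i-(p-2)N$ and $0<\Delta\leq\min_iM_i$. So for each leg $h$,
\begin{equation}\label{eq:scott}
N\leq\sum_{i\neq h}(N-M_i)\leq N+M_h.
\end{equation}
From \eqref{eq:index} we also get
\begin{equation}\label{eq:defect}
\sum_{i=1}^p\ \sum_{a\text{ in leg }i}a(M_i-a)=N\Delta-2\leq NM_h.
\end{equation}

\begin{definition}
A \emph{marking} $\mu$ is a set of positions of one of two types.
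\begin{itemize}
\item In \emph{type A}, two legs have no marked position and every other leg has one. We set $\theta_\mu=1$.
\item In \emph{type D}, one leg has no marked position, two legs have two, and every other leg has one. We set $\theta_\mu=\frac12$.
\end{itemize}
Legs without marks are \emph{free}. For any other leg $i$, let $r_i$ be the sum of its unmarked parts at time $t$. The \emph{weight} $m_\mu(t)$ is the sum of these $r_i$, except that in type D the legs with one mark are counted twice. A time $t$ is \emph{$\mu$-deep} if $n_t\geq16\max(m_\mu(t),1)$, and it is \emph{deep} if it is $\mu$-deep for some $\mu$.
\end{definition}

\begin{example}
Marking the part $n-1$ in the hypergeometric triple gives a marking of type A and weight $1$. In Simpson's even triple $\big((1^{2r}),(r,r),(r,r-1,1)\big)$, marking the two largest parts in each of the last two legs gives a marking of type D and weight $1$.
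\end{example}

The weight $m_\mu(t)$ is nondecreasing in $t$. It is unchanged by a move that uses a marked position in every leg that is not free. We call such a move \emph{compatible} with $\mu$. Its effect on the free legs is easy to describe in terms of the weight $m$.

In type A, let $a$ and $b$ be the parts used in the free legs. Then \eqref{eq:move} gives $\Delta=m-a-b$, so the move is
\begin{equation}\label{eq:type A}
(a,b)\mapsto(m-b,\,m-a).
\end{equation}

In type D, say leg $1$ is free and legs $2$ and $3$ have marked parts $B_1,B_2$ and $C_1,C_2$. Let $N$ be the current rank, and put $U=\sum_{i\geq4}r_i$ and $y_{ij}=N+U-B_i-C_j$. Then
$$y_{11}+y_{22}=y_{12}+y_{21}=m.$$
At any time $t\geq1$ we have $y_{ij}\geq0$ by \eqref{eq:scott} with $h=1$, and hence also $y_{ij}\leq m$. The compatible move that uses $a$, $B_i$ and $C_j$ has $\Delta=y_{ij}-a$. So it exchanges the values of $a$ and $y_{ij}$. Of the two pairs $\{y_{11},y_{22}\}$ and $\{y_{12},y_{21}\}$, the one containing $y_{ij}$ becomes $\{a,m-a\}$ and the other is unchanged.

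\begin{lemma}\label{lem:deep}
Let $t$ be $\mu$-deep, and put $N=n_t$ and $m=m_\mu(t)$.
\begin{enumerate}[label=\roman*)]
\item Every marked part is at least $\theta_\mu N-m$, and move $t$ is compatible with $\mu$.
\item Every part in a free leg is at most $m$. In particular $m\geq1$.
\item Every marking $\nu\neq\mu$ has $m_\nu(t)\geq\theta_\mu N-2m$. In particular $t$ is not $\nu$-deep.
\item If $t<T$ and $t+1$ is not $\mu$-deep, then $m_\mu(t+1)\geq\theta_\mu N-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in \emph{i)} is clear for a leg with one mark. In type D, with the notation above, \eqref{eq:scott} gives $M_2+M_3\leq N+U$. As $M_3\geq(N-r_3)/2$, each marked part of leg $2$ is at least
$$N-r_2-M_2\geq N/2-r_2-r_3/2-U\geq N/2-m,$$
and the same holds in leg $3$. Unmarked parts outside the free legs are at most $m$, which is less than $N/2-m$. So they are not largest parts, and move $t$ is compatible.

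Move $t$ produces a largest part of each free leg. In type A this part is at most $m$ by \eqref{eq:type A}. In type D it equals one of the $y_{ij}$ from time $t-1$. Here $t-1\geq1$, since move $t$ leaves unchanged a marked part of size at least $N/2-m\geq7$. So this part is again at most $m$, which proves \emph{ii)}.

If $\nu$ has a mark in a leg that is free for $\mu$, then $m_\nu(t)\geq N-2m$ by \emph{ii)}. Otherwise, either $\mu$ and $\nu$ have the same type and the same free legs, or $\mu$ has type D and $\nu$ has type A. In the first case they have the same number of marks. In the second, some leg has two marks of $\mu$ and exactly one mark of $\nu$. In both cases some position marked by $\mu$ is unmarked by $\nu$ and lies in a leg that is not free for $\nu$. The bound in \emph{iii)} now follows from \emph{i)}, and it exceeds $N/16$.

In \emph{iv)} the weight must have increased, so move $t+1$ uses an unmarked position in a leg that is not free. That position then holds a largest part of its leg, and we apply \emph{i)}.
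\end{proof}

Next we show that a leg can consist entirely of small parts only at a deep time.

\begin{lemma}\label{lem:fine}
If at time $t$ all parts of some leg are at most $n_t/320$, then $t$ is deep.
\end{lemma}

\begin{proof}
Say this is leg $1$. Put $\epsilon=1/320$, $N=n_t\geq320$ and $x_i=M_i/N$, and let $N^2e_i$ be the contribution of leg $i$ to the left side of \eqref{eq:defect}. Then
$$\sum_ie_i\leq\epsilon\qquad\text{and}\qquad1\leq\sum_{i\geq2}(1-x_i)\leq1+\epsilon.$$
If $x_i\geq3/5$, then the other parts of leg $i$ are at most $2N/5$, and so $1-x_i\leq5e_i$. Mark the largest part in each such leg. By the displayed bounds, the number of legs $i\geq2$ with $x_i<3/5$ is one or two.

If it is one, we have a marking of type A and weight at most $5\epsilon N$. If it is two, say legs $2$ and $3$, then $x_2+x_3\geq1-\epsilon$. So $x_2$ and $x_3$ are both at least $\frac25-\epsilon>\frac13+\frac1{20}$. Mark the two largest parts in each of these legs. Their remaining parts are at most $N/3$, so $r_i\leq20e_iN$ for $i=2,3$. We obtain a marking of type D and weight at most $20\epsilon N=N/16$.
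\end{proof}

\begin{definition}
A \emph{run} is a maximal interval of times that are deep for the same marking. It consists of the moves leading to these times. A \emph{gap} is a maximal interval of times that are not deep.
\end{definition}

By Lemma~\ref{lem:deep} the runs are disjoint, and each consists of compatible moves. Number them $1,\ldots,J$ in order. Let $\mu_j$ be the marking of run $j$, let $\theta_j=\theta_{\mu_j}$, and let $m_j$ be the weight during the run.

We follow the parts through the lineage by means of \emph{tokens}. At time $0$ put a token on every position. The leg and value of a token are the leg and part of its position. Tokens stay where they are, except in the free legs during a run.
\begin{itemize}
\item In a run of type A, each move exchanges the tokens on the two positions it uses in the free legs.
\item In a run of type D, we first put a new token on each of the pairs $\{y_{11},y_{22}\}$ and $\{y_{12},y_{21}\}$. The move that exchanges $a$ and $y_{ij}$ also exchanges the token on the position of $a$ with the token on the pair containing $y_{ij}$. The two tokens left on the pairs at the end of the run are discarded.
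\end{itemize}
Consider a token that lies on a position both before and after run $j$. By our description of compatible moves, one of two things happens. Either its leg and value are the same after the run as before, or it is \emph{flipped}: its value changes from $a$ to $m_j-a$, and in type A it passes to the other free leg. Let $f_j$ be the number of tokens flipped by run $j$.

\begin{lemma}\label{lem:runs}
Let $k_j=\max(f_j/2-18,\,2)$. Then $k_1\cdots k_J\leq n$. In particular $J\leq\log_2n$.
\end{lemma}

\begin{proof}
At the time just before run $j$ the marking $\mu_j$ has weight $m_j$, but this time is not $\mu_j$-deep. So the rank is then less than $16m_j$. Let $N_j\geq16m_j$ be the rank at the end of the run. The two values of a flipped token add up to $m_j$, and there are $2\theta_j$ free legs. Hence $f_jm_j\leq2\theta_j(16m_j+N_j)$. It follows that
$$\theta_jN_j-2m_j\geq\max(f_j/2-18,\,6)\,m_j\geq k_jm_j.$$
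Weights never decrease, so parts \emph{iii)} and \emph{iv)} of Lemma~\ref{lem:deep} give $m_{j+1}\geq k_jm_j$ for $j<J$. Also $m_1\geq1$ and $n\geq N_J\geq k_Jm_J$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Call a token \emph{exceptional} if it has a positive value at time $0$, or is created in a run of type D, or lies on a marked position during a run, or lies on a position used by a move during a gap. There are $O(p\log n)$ tokens of the first three kinds.

For the fourth kind, cut the gaps into $O(\log n)$ intervals, on each of which the rank stays in some range $[2^s,2^{s+1})$. By Lemma~\ref{lem:fine}, a position used during such an interval holds more than $2^s/320$ at its end. So at most $640$ positions of each leg are used. Thus there are $O(p\log n)$ exceptional tokens in all. By declaring at most $36$ more tokens exceptional for each run, we may assume that run $j$ flips at most $2k_j$ of the other tokens.

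Consider a token that is not exceptional and has a positive value at time $T$. It began with value $0$ and was flipped by a nonempty set $v\subseteq\{1,\ldots,J\}$ of runs. It began in a free leg of run $\min v$, and we record which one by an index $e\in\{1,2\}$. Given the weights and free legs of the runs, the pair $(e,v)$ determines its final leg and value. Let $X_{e,v}$ be the number of such tokens with a given pair. The final tuple is determined by
\begin{itemize}
\item the number $J$, and the free legs and the numbers $m_j$ and $k_j$ of each run;
\item the final legs and values of the exceptional tokens that are not discarded;
\item the nonnegative integers $X_{e,v}$, which satisfy $\sum_e\sum_{v\ni j}X_{e,v}\leq2k_j$ for each $j$.
\end{itemize}
There are $\exp(O(p\log^2n))$ choices for the first two items. If $J\geq1$, then for any $\beta\in(0,\infty)^J$ the number of choices for the third is at most
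$$\exp\Big(2\sum_j\beta_jk_j\Big)\prod_{v\neq\emptyset}\left(1-e^{-\beta_v}\right)^{-2}.$$
The minimum of this over $\beta$ is $\exp(2W(k))$, which is at most $\exp(S(n)+C_0)$ by Lemmas~\ref{lem:runs} and~\ref{lem:equal}. If $J=0$ there is just one choice.
\end{proof}

\subsection{Constructing rigid triples}\label{ssec:construct}

We now take $p=3$ and use only moves of the form \eqref{eq:type A}, with the same two free legs throughout. We label these legs $+1$ and $-1$.

\begin{definition}
A \emph{trajectory} is a nonconstant sequence $u=(u_0,\ldots,u_\ell)\in\{\pm1\}^{\ell+1}$. Put $d_j(u)=(u_j-u_{j-1})/2$, and let $|u|=\sum_jd_j(u)^2$ be the number of sign changes. Let $X$ be a finite multiset of trajectories, in which $u$ has multiplicity $X_u$. Its \emph{array} $\alpha(X)$ consists of the integers
$$b_j=\sum_uX_ud_j(u)\quad(1\leq j\leq\ell),\qquad c_{ij}=\sum_uX_ud_i(u)d_j(u)\quad(1\leq i\leq j\leq\ell).$$
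\end{definition}

Note that $b_j\equiv c_{jj}\pmod2$ and $|c_{ij}|\leq c_{jj}$.

\begin{lemma}\label{lem:construct}
Suppose that $b_j=0$ and $c_{jj}=2k_j$ with $k_j\geq6$ for every $j$. Put $n_0=1$ and
\begin{equation}\label{eq:recurrence}
n_j=(k_j+1)n_{j-1}+\sum_{i<j}c_{ij}n_{i-1}\qquad(1\leq j\leq\ell).
\end{equation}
Then $X$ gives rise to an ordered rigid triple of rank $n_\ell$, and distinct multisets give distinct ordered triples.
\end{lemma}

\begin{proof}
Start from the triple of rank $1$, whose three positive parts will never be used. For each member $u$ of $X$, put a token on its own zero part in leg $u_0$. We proceed in $\ell$ stages.

Let $m_j$ be the rank at the start of stage $j$. Mark a zero part of the third leg, which gives a marking of type A and weight $m_j$. Since $b_j=0$, each free leg holds exactly $k_j$ tokens with $d_j\neq0$. Match these in pairs, apply \eqref{eq:type A} to each pair, and exchange its two tokens.

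In stage $1$ every move has $\Delta=1$. Suppose that $m_j\geq3m_{j-1}$ and that all tokens have values in $[0,m_{j-1}]$ before stage $j$. Then every move of stage $j$ has $\Delta\geq m_j/3$, so $m_{j+1}\geq3m_j$ and the new values lie in $[0,m_j]$. By induction all moves raise the rank, and Theorem~\ref{thm:katz} shows that the final triple is rigid.

After stage $j$ the token of $u$ lies in leg $u_j$, and by induction its value is $u_j\sum_{i\leq j}d_im_i$. A token with $d_j\neq0$ has $u_{j-1}=-d_j$, so it enters stage $j$ with value $-\sum_{i<j}d_id_jm_i$. Stage $j$ therefore raises the rank by $k_jm_j+\sum_{i<j}c_{ij}m_i$. This shows that the rank after stage $j$ is $n_j$.

The parts of the third leg are $1<n_1-n_0<\cdots<n_\ell-n_{\ell-1}$, so the triple determines the $m_j$. The leg and value of a token then give $\sum_id_im_i$. Since $m_{i+1}\geq3m_i$, this sum is nonzero and determines the $d_i$, and hence $u$.
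\end{proof}

\begin{example}
The multiset $\{(-,+,+),(+,-,-),(-,+,-),(+,-,+)\}$ is too small for the lemma, but it illustrates the construction. Here $k_1=2$, $k_2=1$ and $c_{12}=-2$. Stage $1$ produces $(111,111,21)$. Stage $2$ has $m_2=3$ and flips two tokens from $1$ to $2$, producing $(211,211,211)$. Its rank is $(k_2+1)n_1+c_{12}=4$.
\end{example}

\subsection{Reaching a prescribed rank}\label{ssec:exact}

For the rest of the proof $n$ is a large integer, $\ell$ attains the maximum in \eqref{eq:S}, $\kappa=n^{1/\ell}$, and $\beta$ is the corresponding minimizer. By Theorem~\ref{thm:S} we have $\kappa\asymp2^\ell$ and $\beta\asymp1/\ell$.

Our first lemma says that changes of size $O(\sqrt\kappa)$ to an array are enough to make the rank exactly $n$. This is the size of the natural fluctuations of the array.

\begin{lemma}\label{lem:division}
Let $c_{ij}$, for $1\leq i<j\leq\ell$, be integers with $|c_{ij}|\leq3\kappa$. We can choose integers $k_j=\kappa+O(\sqrt\kappa)$ with $\sum_jk_j=\ell\kappa+O(\ell)$, and change each $c_{1j}$ and $c_{2j}$ by an integer of size $O(\sqrt\kappa)$, so that \eqref{eq:recurrence} gives $n_\ell=n$.
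\end{lemma}

\begin{proof}
Take $k_j=\lfloor\kappa\rfloor$ for $j\geq3$, and write $x=k_1+1=n_1$ and $y=k_2+1$. Define $G_\ell=1$ and
$$G_j=(\lfloor\kappa\rfloor+1)G_{j+1}+\sum_{h\geq j+2}c_{j+1,h}G_h\qquad(2\leq j<\ell).$$
These integers do not depend on $x$, $y$, the $c_{1j}$ or the $c_{2j}$. Solving the linear recurrence \eqref{eq:recurrence} gives
\begin{equation}\label{eq:solved}
n_\ell=G_2(xy+c_{12})+\sum_{j\geq3}G_j(c_{1j}+xc_{2j}).
\end{equation}
By downward induction $|G_j/G_{j+1}-\kappa|\leq8$. Indeed, if the later ratios exceed $\kappa/2$, then the sum over $h$ has absolute value at most $3\kappa G_{j+1}\sum_{r\geq1}(2/\kappa)^r\leq7G_{j+1}$. So $G_2=\kappa^{\ell-2}(1+O(\ell/\kappa))$, and \eqref{eq:solved} can be written as
$$n_\ell-n=G_2\big(x(y+\eta)-V\big),$$
where $\eta=O(1)$ and $V=\kappa^2+O(\ell\kappa)$ do not depend on $x$ or $y$.

Choose an integer $s$ such that $\sigma=(s+\eta)/2$ lies in $[\sqrt V+1,\sqrt V+2]$. Let $x$ be an integer nearest to $\sigma+\sqrt{\sigma^2-V}$, and let $y=s-x$. Then
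$$s=2\kappa+O(\ell),\qquad\sqrt\kappa\leq x-\kappa\leq3\sqrt\kappa,\qquad x(y+\eta)=\sigma^2-(x-\sigma)^2=V+O(\sqrt\kappa).$$
So the $k_j$ are as required, and $|n-n_\ell|\ll\sqrt\kappa\,G_2$.

For $j\geq3$ put $H_j=xG_j-G_{j-1}$. Then $H_j=(x-\kappa+O(1))G_j\asymp\sqrt\kappa\,G_j$. Hence in the list of positive integers
$$G_2,\ H_3,\ G_3,\ H_4,\ G_4,\ \ldots,\ H_\ell,\ G_\ell=1$$
each term is $O(\sqrt\kappa)$ times the next. Repeated division with remainder writes $n-n_\ell$ as an integer combination of these terms with coefficients $O(\sqrt\kappa)$. By \eqref{eq:solved}, raising $c_{1j}$ by one adds $G_j$ to $n_\ell$. Raising $c_{2j}$ by one while lowering $c_{1,j-1}$ by one adds $H_j$. Since \eqref{eq:solved} is linear in these entries, the lemma follows.
\end{proof}

Now let $X$ be a random multiset of trajectories whose multiplicities are independent, with
$$\Pr(X_u=r)=\left(1-e^{-\beta|u|}\right)e^{-\beta|u|r}\qquad(r\geq0).$$
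Each nonempty set of sign changes belongs to exactly two trajectories. So a given multiset with array $(b,c)$ has probability
\begin{equation}\label{eq:mass}
\exp\Big(-S(n)+\beta\Big(2\ell\kappa-\sum_jc_{jj}\Big)\Big).
\end{equation}
We write $\alpha(u)$ for the array of the single trajectory $u$.

\begin{lemma}\label{lem:local}
There is a multiset whose array $\alpha^0=(b^0,c^0)$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item $b^0_j=O(\sqrt{\ell\kappa})$ and $c^0_{jj}=2\kappa+O(\sqrt{\ell\kappa})$ for every $j$.
\item For any integers $q_u$ with $\sum_u|q_u|\leq\ell^2\sqrt\kappa$,
$$\Pr\Big(\alpha(X)=\alpha^0+4\sum_uq_u\alpha(u)\Big)\geq\exp\left(-O(\ell^8)\right).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin an index $*$, put $u_*=1$, and let $P$ be the set of two-element subsets of $\{0,\ldots,\ell,*\}$. Define $z(u)\in\mathbb Z^P$ by $z_{ij}(u)=u_iu_j-1$, and let $Z=\sum_uX_uz(u)$. Each $d_j$ and each $d_id_j$ is a linear combination of the $z_{ij}$. So there is a linear map $L$ with $\alpha(u)=L(z(u))$ and $\alpha(X)=L(Z)$.

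Let $s_i$ change the sign of $u_i$ for $0\leq i\leq\ell$, and let $s_*$ change the signs of all of $u_0,\ldots,u_\ell$. Then $s_h$ changes the sign of $u_iu_j$ exactly when $h\in\{i,j\}$. An \emph{$ij$-square} is a set $\{u,s_iu,s_ju,s_is_ju\}$, and its \emph{diagonals} are $\{u,s_is_ju\}$ and $\{s_iu,s_ju\}$. The sums of $z$ over the two diagonals differ by $4$ in coordinate $ij$ and agree in every other coordinate. Since $|u|=-\frac12\sum_hz_{h-1,h}(u)$, the difference between the sums of $|u|$ over the two diagonals depends only on $\{i,j\}$, and is at most $2$ in absolute value.

For each $\{i,j\}\in P$ choose $Q=\lfloor2^\ell/(16|P|)\rfloor$ of the $ij$-squares, so that all chosen squares are disjoint and all their members satisfy $|u|\geq\ell/4$. This can be done greedily. For each pair there are $2^{\ell-1}$ disjoint squares, of which $o(2^\ell)$ contain a sequence with $|u|<\ell/4$ and at most $4|P|Q\leq2^{\ell-2}$ meet an earlier choice.

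Call a chosen square \emph{active} if $X_u=1$ on one diagonal and $X_u=0$ on the other. As $\beta|u|\asymp1$ on the chosen squares, these are independent events with probabilities bounded away from zero. Let $\mathcal F$ be the information consisting of the set of active squares and of all $X_u$ outside them. Let $Q_{ij}$ be the number of active squares chosen for $\{i,j\}$. Given $\mathcal F$, we have
$$Z_{ij}=\text{constant}+4Y_{ij},$$
where the $Y_{ij}$ are independent, and $Y_{ij}$ is binomial with $Q_{ij}$ trials and success probability $\pi_{ij}=\frac12+O(\beta)$.

By symmetry $b_j$ has mean $0$, and by \eqref{eq:stationary} the mean of $c_{jj}$ is $2\kappa$. Their variances are at most $\sum_u\operatorname{Var}X_u\ll\sum_u(\ell/|u|)^2\ll\kappa$. By Chebyshev's inequality there is a constant $C$ such that, with probability at least $\frac12$, all of the following hold:
\begin{equation}\label{eq:good}
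|b_j|\leq C\sqrt{\ell\kappa},\qquad|c_{jj}-2\kappa|\leq C\sqrt{\ell\kappa},\qquad Q_{ij}\geq Q/C,\qquad|Y_{ij}-\pi_{ij}Q_{ij}|\leq2^{\ell/2}.
\end{equation}
On this event $X$ has at most $\sum_jc_{jj}\leq3\ell\kappa$ members, so $Z$ takes at most $\exp(O(\ell^3))$ values. Fix $z^0$ such that the event $\mathcal G$, that \eqref{eq:good} holds and $Z=z^0$, has probability at least $\exp(-O(\ell^3))$. Then $\alpha^0=L(z^0)$ satisfies \emph{i)}.

Now fix a value of $\mathcal F$ that is consistent with $\mathcal G$. Given this value, the event $Z=z^0+4\sum_uq_uz(u)$ says that each $Y_{ij}$ equals a certain integer within $O(\ell^2\sqrt\kappa)$ of its mean. Since $Q_{ij}\asymp\kappa/\ell^2$, this integer lies between $0$ and $Q_{ij}$. A binomial variable $Y$ with parameters $N$ and $\pi$ satisfies the standard bound
$$\Pr(Y=y)\geq\frac1{N+1}\exp\left(-\frac{(y-\pi N)^2}{\pi(1-\pi)N}\right)\qquad(y=0,1,\ldots,N).$$
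So each $Y_{ij}$ takes the required value with conditional probability at least $\exp(-O(\ell^6))$, and all of them do with conditional probability at least $\exp(-O(\ell^8))$. The values of $\mathcal F$ consistent with $\mathcal G$ have total probability at least $\Pr(\mathcal G)$. Applying $L$ proves \emph{ii)}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $\alpha^0$ from Lemma~\ref{lem:local}. Since $|c^0_{ij}|\leq c^0_{jj}\leq3\kappa$, we may apply Lemma~\ref{lem:division} to the $c^0_{ij}$ with $i<j$. Let $\alpha^*$ be the array with the resulting entries $c_{ij}$, with $c_{jj}=2k_j$, and with $b_j=0$. By Lemma~\ref{lem:construct}, the multisets with array $\alpha^*$ give distinct ordered rigid triples of rank $n$.

We claim that
$$\alpha^*-\alpha^0=\sum_ue_u\alpha(u),$$
where the sum is over $O(\ell)$ trajectories with $|u|\leq2$, and the $e_u$ are integers with $\sum_u|e_u|\ll\ell^{3/2}\sqrt\kappa$. A trajectory with sign changes only at $i<j$ has $c_{ij}=-1$ and no other nonzero entry off the diagonal. We use such trajectories to account for the changes to the $c_{1j}$ and $c_{2j}$. What is left has no entries off the diagonal and satisfies $b_j\equiv c_{jj}\pmod2$. It is therefore an integer combination of trajectories with one sign change, for which $(b_j,c_{jj})=(\pm1,1)$. The bound on $\sum_u|e_u|$ follows from Lemma~\ref{lem:division} and Lemma~\ref{lem:local} \emph{i)}.

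Write $e_u=4q_u+r_u$ with $0\leq r_u\leq3$, and consider the multisets $X$ with
$$\alpha(X)=\alpha^0+4\sum_uq_u\alpha(u).$$
Adding $r_u$ copies of each $u$ maps them injectively to multisets with array $\alpha^*$. By Lemma~\ref{lem:local} their total probability is at least $\exp(-O(\ell^8))$. Each of them has
$$\sum_jc_{jj}=2\sum_jk_j-\sum_ur_u|u|=2\ell\kappa+O(\ell),$$
and so has probability $\exp(-S(n)+O(1))$ by \eqref{eq:mass}. Hence there are at least $\exp(S(n)-O(\ell^8))$ of them. A triple has at most six orderings and $\ell^8\ll\log^4n$, so $\log R_3(n)\geq S(n)-O(\log^4n)$.

This proves the bound for large $n$. The remaining $n$ are absorbed by the implied constant, since the hypergeometric triple gives $R_3(n)\geq1$.
\end{proof}

\begin{corollary}\label{cor:leading}
Formula \eqref{eq:leading} holds uniformly for $3\leq p\leq2^\lambda/\lambda^5$.
\end{corollary}

\begin{proof}
In this range the error in Theorem~\ref{thm:main} is $O(p\lambda^4+\lambda^8)=O(2^\lambda/\lambda)$. Now apply Theorem~\ref{thm:S} \emph{i)}.
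\end{proof}

\begin{corollary}\label{cor:boundary}
For each $p\geq3$ the series $\sum_nR_p(n)z^n$ has the unit circle as a natural boundary. In particular it is neither algebraic nor D-finite.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:leading} the radius of convergence is $1$. The P\'olya--Carlson theorem \cite{Carlson} states that a power series with integer coefficients and radius of convergence $1$ either is rational or has the unit circle as a natural boundary. The coefficients of a rational function with no pole in the open unit disk are bounded by a power of $n$. This fails for $R_p(n)$, because $2^\lambda/\log n\to\infty$.
\end{proof}

\section*{Table of small ranks}

\begin{table}[!h]
\centering
\begin{tabular}{|c|c||c|c||c|c|}
\hline
$n$ & $R_3(n)$ & $n$ & $R_3(n)$ & $n$ & $R_3(n)$\\
\hline
2 & 1 & 7 & 20 & 20 & 10517\\
3 & 1 & 8 & 45 & 25 & 48103\\
4 & 3 & 9 & 74 & 30 & 190766\\
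5 & 5 & 10 & 142 & 35 & 591733\\
6 & 13 & 15 & 1481 & 40 & 1704287\\
\hline
\end{tabular}
\caption{Numbers of rigid triples, as computed by Oshima \cite{Oshima}.}
\label{tab:small}
\end{table}

\end{document}
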